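\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Uc}{\mathcal U}
\newcommand{\oo}{\mathbf o}
\newcommand{\cc}{\mathbf c}
\newcommand{\co}{\mathbf{co}}
\newcommand{\oc}{\mathbf{oc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
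\DeclareMathOperator{\im}{im}

\title{The Limits of Algebraic Stability for\\ Interval Decomposable Persistence Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Botnan and Lesnick extended the algebraic stability theorem of persistent homology to block decomposable modules, and hence to zigzag modules. They asked for the best constant when the interleaving is replaced by a single morphism, and they conjectured that stability holds, up to a constant, for all multiparameter modules that decompose into convex intervals. We settle both questions. First, we prove a single-morphism stability theorem for block decomposable modules in which every constant is optimal. Second, we disprove the conjecture: the ratio of the bottleneck distance to the interleaving distance is unbounded already for finite sums of convex polygons in the plane. The same construction disproves Bjerkevik's conjectures on upset decomposable modules and on constrained invertibility. It also shows that the best stability constant for free $n$-parameter modules is at least $(\frac18-o(1))\,n/\ln n$, which is within a logarithmic factor of the known upper bound $n-1$.
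\end{abstract}

\section{Introduction}

\paragraph{Algebraic Stability.}
Fix a field $k$. A \emph{persistence module} is a functor from a poset to $k$-vector spaces; it is \emph{p.f.d.} if all of its vector spaces have finite dimension. A module $M$ that splits into interval modules is described by its \emph{barcode} $\B(M)$, the multiset of the supports of its summands. Two such modules can be compared algebraically, by the interleaving distance $d_I$, or combinatorially, by the bottleneck distance $d_b$ between their barcodes. One always has $d_I\le d_b$, and for p.f.d.\ modules over $\R$ the two agree \cite{chazal,lesnick}. Bauer and Lesnick \cite{bauer} showed that one morphism is enough: if its kernel and cokernel are short-lived, then the two barcodes admit a good matching.

\paragraph{Block Decomposable Modules.}
Zigzag modules and interlevel set persistent homology give rise to two-parameter modules whose intervals, called \emph{blocks}, come in four types $\oo,\co,\oc,\cc$. The main theorem of Botnan and Lesnick \cite{BL} says that $d_b\le\frac52 d_I$ for these modules. Bjerkevik \cite{Bj21} lowered the constant to $1$.

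The proof in \cite{BL} rests on a single-morphism theorem for each type. For a morphism $M\to N$ of modules of type $\oo$ with $\epsilon$-trivial kernel and cokernel, it gives a matching that misses only $\frac52\epsilon$-trivial blocks of $M$ and $2\epsilon$-trivial blocks of $N$. The results for the other three types are tight. For type $\oo$, it is noted in \cite[Section 9]{BL} that Bjerkevik's theorem improves $\frac52$ to $2$ and that the best known lower bound is $\frac32$. Finding the tight statement is posed there as an open problem.

\paragraph{Convex Intervals.}
For arbitrary intervals in $\R^2$, the ratio $d_b/d_I$ is unbounded \cite[Example 9.1]{BL}, but the example uses non-convex intervals with a narrow neck. Botnan and Lesnick conjectured that convexity restores stability: for each $m$ there should be a constant bounding $d_b/d_I$ on all $\R^m$-indexed modules whose barcodes consist of convex sets \cite[Conjecture 9.2]{BL}. Bjerkevik made the analogous conjecture for upsets, and showed it to be equivalent to a statement about the zero patterns of a matrix and its inverse \cite[Conjectures 6.5 and 6.10]{Bj25}.

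\subsection{Our Results: A Sharp Theorem and a Counterexample}

Our first result is the tight single-morphism theorem. The modules may contain blocks of all four types. The terminology is reviewed in Section~\ref{sec:prelim}.

\begin{theorem}[Sharp Block Stability for a Single Morphism]\label{thm:block}
Let $f:M\to N$ be a morphism of p.f.d.\ block decomposable modules with $\epsilon$-trivial kernel and cokernel. Then there is a type-preserving matching $\chi:\B(M)\nrightarrow\B(N)$ such that
\begin{enumerate}[(i)]
\item every unmatched block of $M$ is $\epsilon$-trivial;
\item every unmatched block of $N$ is $2\epsilon$-trivial if it has type $\oo$, and $\epsilon$-trivial otherwise;
\item $\chi$ moves each open endpoint inward by at most $\epsilon$, and each closed endpoint outward by at most $\epsilon$.
\end{enumerate}
None of these constants can be decreased.
\end{theorem}

Thus for type $\oo$ the optimal constants are $1$ on the source and $2$ on the target. The inequality $d_b\le d_I$ for block decomposable modules is a consequence (Remark~\ref{rem:isometry}).

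Our second result shows that the proposed generalizations of block stability are false, over every field.

\begin{theorem}[Instability of Convex Intervals and Upsets]\label{thm:convex}
For all integers $m\ge2$ and $L\ge 1$, there are interval decomposable $\R^m$-indexed modules $M$ and $N$, with finite barcodes, such that
\[
d_I(M,N)\le1\qquad\text{and}\qquad d_b(\B(M),\B(N))\ge L.
\]
The intervals can be taken to be all compact convex polytopes, all convex upsets, or all finitely generated upsets.
\end{theorem}

The same construction nearly determines how stability degrades with the number of parameters. Let $c_n$ be the least constant such that $d_b\le c_n d_I$ for all p.f.d.\ free $\R^n$-indexed modules. Bjerkevik proved that $c_n\le n-1$ for $n\ge2$ \cite[Theorem 4.12]{Bj21}.

\begin{theorem}[Free Modules]\label{thm:free}
As $n\to\infty$, we have $c_n\ge\left(\frac18-o(1)\right)n/\ln n$. The same lower bound holds for $\R^n$-indexed modules whose barcodes consist of bounded rectangles.
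\end{theorem}

We do not know whether the factor $\ln n$ can be removed. We do show that $n/\log n$ is the exact order of the largest distance at which Hall's condition can fail by a factor of $n$ (Section~\ref{sec:log}).

\subsection{Related Work}

Bjerkevik \cite{Bj21} proved $d_b\le(2n-1)d_I$ for rectangle decomposable $\R^n$-indexed modules, and found an example in the plane with $d_b=3d_I$. To our knowledge, $3$ was the largest ratio known for free, rectangle, convex or upset decomposable modules in any dimension. Ali, Needham, Stefanou and Zhou \cite{ANSZ}, motivated by the two conjectures, proved that the weaker Hausdorff distance between barcodes is at most $2d_I$ for suitable intersection-closed families of intervals. The survey \cite{BBS} discusses Bjerkevik's conjectures among the main open questions of the subject.

We borrow several ideas. In the proof of Theorem~\ref{thm:block}, Hall's condition is verified by exhibiting a triangular matrix; this is Bjerkevik's method \cite{Bj21}. What we add is the construction, from one morphism, of the partial inverse that the method needs, and the example showing sharpness.

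For the counterexample, the encoding of matrices by upsets in the plane follows \cite{BBK,Bj25}. Tensor powers of the identity minus a cyclic shift are used to bound Sperner capacities \cite{CFGLS,alon}. Our way of isolating the diagonal of such a power, at a cost linear in the exponent, is modelled on Bini's passage from border rank to rank \cite{bini}. The last step uses the partial shift associated to an idempotent, familiar from algebraic $K$-theory \cite{BHS}.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:block} proves Theorem~\ref{thm:block}. The remaining sections do not depend on Section~\ref{sec:block}. Section~\ref{sec:matrices} constructs the matrices behind the counterexamples, and Section~\ref{sec:modules} turns them into modules, proving Theorems~\ref{thm:convex} and~\ref{thm:free}. Section~\ref{sec:discussion} lists what remains open.

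\section{Preliminaries}\label{sec:prelim}

\paragraph{Intervals and Barcodes.}
An \emph{interval} in a poset is a non-empty subset $\J$ that is order-convex and connected by chains of comparable elements. The \emph{interval module} $I^\J$ is $k$ on $\J$ and $0$ elsewhere, with identity maps inside $\J$. If $M\cong\bigoplus_{\J\in\B(M)}I^\J$, then $M$ is \emph{interval decomposable}, and the multiset $\B(M)$ is determined by $M$.

We give $\R^n$ the product order and write $\one=(1,\dots,1)$. An \emph{upset} is a subset closed under passing to larger elements. An $\R^n$-indexed module is \emph{free} if it is a sum of interval modules on upsets of the form $\{z\mid z\ge p\}$. The word \emph{convex}, used alone, has its geometric meaning.

\paragraph{Interleavings and Matchings.}
For an $\R^n$-indexed module $M$ and $\epsilon\ge0$, let $M(\epsilon)_z=M_{z+\epsilon\one}$. We call $M$ \emph{$\epsilon$-trivial} if the internal morphism $M\to M(\epsilon)$ vanishes. An \emph{$\epsilon$-interleaving} consists of morphisms $M\to N(\epsilon)$ and $N\to M(\epsilon)$ whose two composites are the internal morphisms $M\to M(2\epsilon)$ and $N\to N(2\epsilon)$. We apply these terms to intervals by way of their interval modules.

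A \emph{matching} $\C\nrightarrow\D$ is a bijection between a subset of $\C$ and a subset of $\D$. A matching of barcodes is an \emph{$\epsilon$-matching} if partners are $\epsilon$-interleaved and every unmatched interval is $2\epsilon$-trivial. The distances $d_I$ and $d_b$ are the infima of the $\epsilon$ for which an $\epsilon$-interleaving, respectively an $\epsilon$-matching, exists.

\begin{lemma}\label{lem:hall}
Consider a bipartite graph on $\C\sqcup\D$, with subsets $\C'\subset\C$ and $\D'\subset\D$ whose vertices have finite degree. If every finite subset of $\C'$, and every finite subset of $\D'$, has at least as many neighbors as elements, then some matching in the graph covers $\C'\cup\D'$.
\end{lemma}
\begin{proof}
Hall's theorem for families of finite sets \cite{hall} gives injections $\C'\to\D$ and $\D'\to\C$ along edges. Their arrows form disjoint directed paths and even cycles. Keep every other arrow in each component, beginning at the initial vertex if there is one. Only vertices with no outgoing arrow can be left uncovered, and these lie outside $\C'\cup\D'$.
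\end{proof}

\paragraph{Blocks.}
Let $\UU$ be the poset of segments $w=[x,y]\subset\R$, $x\le y$, ordered by inclusion. The definitions above apply to $\UU$-indexed modules, with the shift
\[
w^\epsilon=[x-\epsilon,y+\epsilon].
\]
A \emph{block} with endpoints $a,b$ is one of the following subsets of $\UU$.
\[
\begin{array}{llll}
\text{type }\oo:& (a,b)=\{a<x,\ y<b\}, & -\infty<a<b<\infty;\\
\text{type }\co:& [a,b)=\{a\le y<b\}, & -\infty\le a<b<\infty;\\
\text{type }\oc:& (a,b]=\{a<x\le b\}, & -\infty<a<b\le\infty;\\
\text{type }\cc:& [a,b]=\{x\le b,\ y\ge a\}, & a<\infty,\ b>-\infty.
\end{array}
\]
In type $\cc$ we allow $a>b$. The brackets indicate which endpoints are open and which are closed. To move \emph{inward} means to increase $a$ or decrease $b$; infinite endpoints do not move. A block of type $\oo$ is $\epsilon$-trivial if and only if $b-a\le2\epsilon$.

A module is \emph{block decomposable} if it is a sum of interval modules on blocks, and is \emph{of type $\star$} if all these blocks have type $\star$. We use the following part of the single-morphism theorem of Botnan and Lesnick.

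\begin{theorem}[{\cite[Theorem 7.6\,(i)--(iii)]{BL}}]\label{thm:BL}
Let $M$ and $N$ be p.f.d.\ modules of the same type $\star\in\{\co,\oc,\cc\}$, and let $f:M\to N$ have $\epsilon$-trivial kernel and cokernel. Then there is a matching $\B(M)\nrightarrow\B(N)$ that satisfies condition (iii) of Theorem~\ref{thm:block} and leaves only $\epsilon$-trivial blocks unmatched.
\end{theorem}

\section{Proof of the Sharp Block Stability Theorem}\label{sec:block}

Throughout this section, $f:M\to N$ is as in Theorem~\ref{thm:block}. Fix decompositions of $M$ and $N$ into blocks, and group the summands by type:
\[
M=M^\oo\oplus M^\co\oplus M^\oc\oplus M^\cc,
\]
and likewise for $N$. We write $m^\star$ for the components of an element $m$, and $f^\star:M^\star\to N^\star$ for the diagonal components of $f$.

\subsection{Separating the Four Types}

Say that an element of $M_{[x,y]}$ \emph{dies} if an internal map sends it to $0$. It dies \emph{leftward} if this happens at some $[x',y]$, and \emph{rightward} if it happens at some $[x,y']$. The elements that die leftward, that die rightward, and that die at all form the submodules
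\[
M^\oo\oplus M^\oc,\qquad M^\oo\oplus M^\co,\qquad M^\oo\oplus M^\co\oplus M^\oc,
\]
respectively. Hence $f$ carries each of these, and their intersection $M^\oo$, into the corresponding submodule of $N$.

Part (c) of the next lemma is stated without proof in \cite[Remark 7.4]{BL}.

\begin{lemma}\label{lem:split}
Let $m\in M_w$.
\begin{enumerate}[(a)]
\item If $f(m)$ dies, then $m^\cc=0$.
\item If $f(m)\in N^\oo$, then $m-m^\oo$ maps to $0$ in $M_{w^\epsilon}$.
\item For $\star\in\{\co,\oc,\cc\}$, the kernel and cokernel of $f^\star$ are $\epsilon$-trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Some image of $m$ lies in $\ker f$, so $m$ dies.

(b) Let $w=[x,y]$. Since $f(m)$ vanishes at some $[x',y]$, the element $m$ vanishes at $[x'-\epsilon,y+\epsilon]$. The internal maps of $M^\co$ that change only the left endpoint are isomorphisms, so $m^\co$ already vanishes at $w^\epsilon$. The same holds for $m^\oc$ by symmetry, and $m^\cc=0$ by (a).

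(c) If $m\in\ker f^\cc$, then $f(m)$ dies, so $m=0$ by (a). If $m\in\ker f^\co$, then $f(m)\in N^\oo$, and (b) applies. For the cokernels, let $n\in N^\star_w$. Its image in $N_{w^\epsilon}$ equals $f(m)$ for some $m$. If $\star=\cc$, then $f(m)=f^\cc(m^\cc)$. If $\star=\co$, then $m^\cc=0$ by (a), and $f(m^\oo+m^\oc)$ has no component of type $\co$; thus $f(m)=f^\co(m^\co)$. The case $\star=\oc$ is symmetric.
\end{proof}

Theorem~\ref{thm:BL} now matches the blocks of types $\co$, $\oc$ and $\cc$ as required. It remains to treat type $\oo$.

\subsection{A Partial Inverse}

We identify a block of type $\oo$ with the open interval $(a,b)\subset\R$, and call it a \emph{bar}. A segment $w$ belongs to the block exactly when it is contained in the bar. Below, $\I,\I'$ denote bars of $M$, and $\J,\J'$ denote bars of $N$. Write $|\I|$ for the length of $\I$, and put $(a,b)^-=(a+\epsilon,b-\epsilon)$ when $b-a>2\epsilon$. Since $M$ and $N$ are p.f.d., each real number lies in only finitely many bars.

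For $w\subset\I$, let $m_\I\in M_w$ be the basis vector of the summand $\I$; for $w\not\subset\I$, put $m_\I=0$. Define $n_\J\in N_w$ in the same way. These elements are compatible with the internal maps.

Any two segments in $\I\cap\J$ lie in a third, so a morphism $I^\I\to I^\J$ is multiplication by a single scalar. This scalar is zero unless $\J\subset\I$, as one sees by enlarging a segment inside $\J$ until it leaves $\I$. Thus at every $w$ we have
\[
f(m_\I)=\sum_\J F_{\J\I}\,n_\J,\qquad\text{where } F_{\J\I}=0\text{ unless }\J\subset\I.
\]

\begin{lemma}\label{lem:inverse}
Let $\Sc$ be a finite set of bars of $N$ of length greater than $4\epsilon$. There are scalars $G_{\I\J}$, defined for $|\I|>2\epsilon$ and equal to zero unless $\I^-\subset\J$, such that
\begin{align}
\sum_\J G_{\I\J}F_{\J\I'}&=\delta_{\I\I'}&&\text{whenever }|\I|>2\epsilon,\label{eq:GF}\\
\sum_\I F_{\J\I}G_{\I\J'}&=\delta_{\J\J'}&&\text{whenever }\J\in\Sc.\label{eq:FG}
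\end{align}
\end{lemma}
\begin{proof}
For each $\J\in\Sc$, choose a segment $v_\J\subset\J^-$ of length $2\epsilon$. For each $\I$ with $|\I|>2\epsilon$, choose a segment $w_\I\subset\I^-$ so large that
\begin{itemize}
\item $v_\J\subset w_\I$ whenever $\J\in\Sc$ and $\J\subset\I$, and
\item every bar of $N$ containing $w_\I$ contains $\I^-$.
\end{itemize}
The second condition can be met because only finitely many bars contain the midpoint of $\I$.

Let $\mu_\I:M_{w_\I}\to k$ be the coefficient of $m_\I$. Since $w_\I^\epsilon\subset\I$ and $\ker f$ is $\epsilon$-trivial, $\mu_\I$ vanishes on $\ker f_{w_\I}$. So $\mu_\I=g_\I\circ f_{w_\I}$ for a linear functional $g_\I$ on $N_{w_\I}$. Put $G_{\I\J}=g_\I(n_\J)$. This vanishes unless $\I^-\subset\J$, and evaluating $\mu_\I$ on $m_{\I'}$ gives \eqref{eq:GF}.

For \eqref{eq:FG}, let $v=v_\J$. The element $n_{\J'}\in N_v$ is the image of an element at the midpoint of $v$. As the cokernel of $f$ is $\epsilon$-trivial, $n_{\J'}=f(m)$ for some $m\in M_v$. Write $m^\oo=\sum_{\I\supset v}\lambda_\I m_\I$. By Lemma~\ref{lem:split}\,(b), we have $n_{\J'}=\sum_\I\lambda_\I f(m_\I)$ in $N_{v^\epsilon}$. Since $v^\epsilon\subset\J$, we may compare coefficients of $n_\J$:
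\[
\delta_{\J\J'}=\sum_{\I\supset\J}F_{\J\I}\lambda_\I.
\]
For $\I\supset\J$, push $m$ forward to $w_\I\supset v$. Applying $\mu_\I=g_\I\circ f_{w_\I}$ gives $\lambda_\I=G_{\I\J'}$.
\end{proof}

\subsection{The Matching of Type $\oo$}

For $|\I|>2\epsilon$, write $\I\sim\J$ if $\I^-\subset\J\subset\I$. This is condition (iii) of Theorem~\ref{thm:block} for the pair $(\I,\J)$.

\begin{lemma}\label{lem:order}
Let $|\I|,|\I'|>2\epsilon$.
\begin{enumerate}[(a)]
\item If $\I^-\subset\J\subset\I'$ and $|\I'|\le|\I|$, then $\I\sim\J$ or $\I'\sim\J$.
\item If $\J\subset\I$, $\I^-\subset\J'$ and $|\J'|\le|\J|$, then $\I\sim\J$ or $\I\sim\J'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\I=(a,b)$, $\I'=(a',b')$, $\J=(c,d)$ and $\J'=(c',d')$.

(a) If $\J\not\subset\I$, then after a reflection we may assume $d>b$. Then
\[
0<b'-b\le a'-a\le c-a\le\epsilon .
\]
Hence $c\le a+\epsilon<a'+\epsilon$ and $d>b\ge b'-\epsilon$, so $\I'\sim\J$.

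(b) If $\I^-\not\subset\J$, then after a reflection we may assume $d<b-\epsilon$. Then
\[
0<d'-d\le c'-c\le(a+\epsilon)-a=\epsilon .
\]
Hence $c'>c\ge a$ and $d'\le d+\epsilon<b$, so $\I\sim\J'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}, existence]
We apply Lemma~\ref{lem:hall} to the graph defined by $\sim$. Let $\C'$ consist of the bars of $M$ longer than $2\epsilon$, and $\D'$ of the bars of $N$ longer than $4\epsilon$. These vertices have finite degree, because all neighbors of such a bar contain its midpoint.

Let $\Sc\subset\C'$ be finite, with set of neighbors $\Tc$. Take $G$ from Lemma~\ref{lem:inverse}, applied to the empty set. The $\Sc\times\Sc$ matrix with entries
\[
\sum_{\J\in\Tc}G_{\I\J}F_{\J\I'}
\]
has rank at most $|\Tc|$. When $|\I'|\le|\I|$, Lemma~\ref{lem:order}\,(a) shows that every non-zero term of \eqref{eq:GF} has $\J\in\Tc$, so the entry equals $\delta_{\I\I'}$. If we list $\Sc$ by length, the matrix is therefore triangular with ones on the diagonal. Hence $|\Sc|\le|\Tc|$.

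Now let $\Sc\subset\D'$ be finite, with set of neighbors $\Tc$, and take $G$ from Lemma~\ref{lem:inverse} applied to $\Sc$. By \eqref{eq:FG} and Lemma~\ref{lem:order}\,(b), the matrix with entries $\sum_{\I\in\Tc}F_{\J\I}G_{\I\J'}$ is triangular with ones on the diagonal. Again $|\Sc|\le|\Tc|$.

We obtain a matching of bars that covers $\C'\cup\D'$. Its union with the matchings of the other three types is the required $\chi$.
\end{proof}

\subsection{Sharpness}

Take $\epsilon=1$; the general case follows by scaling. The morphism $I^{(0,2)}\to0$ shows that (i) is optimal, and $0\to I^{[0,1)}$ shows the same for the half-open blocks in (ii). The surjection $I^{(0,3)}\to I^{(1,2)}$ shows that (iii) is optimal. The next example deals with the constant $2$, and completes the proof of Theorem~\ref{thm:block}.

\begin{example}
Let $M$ and $N$ be of type $\oo$, with bars
\[
\I_1=(-2,4),\quad \I_2=(-4,2)\qquad\text{and}\qquad \J_1=(-1,4),\quad \J_2=(-4,1),\quad \J_3=(-2,2).
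\]
Define $f(m_1)=n_1+n_3$ and $f(m_2)=n_2+n_3$.

Suppose $\lambda_1m_1+\lambda_2m_2\in\ker f_w$. If $w^1\subset\I_i$, then $w\subset\J_i$, and the coefficient of $n_i$ gives $\lambda_i=0$. So $\ker f$ is $1$-trivial.

A segment $w$ of length at least $2$ is not contained in $\J_1\cap\J_2=(-1,1)$. By symmetry, assume $n_2=0$ at $w$. Then $f(m_2)=n_3$ and $f(m_1-m_2)=n_1$, so $f_w$ is surjective. Thus the cokernel is $1$-trivial.

Every matching misses one of the three bars of $N$. Each has length at least $4$, so it is not $\delta$-trivial for any $\delta<2$.
\end{example}

\begin{remark}\label{rem:isometry}
Suppose $M$ and $N$ are $\epsilon$-interleaved. The morphism $M\to N(\epsilon)$ has $2\epsilon$-trivial kernel and cokernel. The blocks of $N(\epsilon)$ arise from those of $N$ by moving open endpoints inward and closed endpoints outward by $\epsilon$, and discarding the blocks that become empty. So (i) and (iii) match every block of $M$ that is not $2\epsilon$-trivial to a block of $N$ of the same type, with endpoints within $\epsilon$. The same holds with $M$ and $N$ exchanged. Merging the two matchings as in Lemma~\ref{lem:hall} gives an $\epsilon$-matching. This recovers Bjerkevik's optimal form of the block stability theorem.
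\end{remark}

\section{Invertible Matrices with No Short Matching}\label{sec:matrices}

An \emph{$n$-graded set} is a finite set $X$ with a map $\deg:X\to\R^n$. We write $k^X$ for the vector space with basis $(e_x)_{x\in X}$. The \emph{distance} between elements of two $n$-graded sets is the $\ell^\infty$-distance between their degrees. A linear map $A:k^X\to k^Y$ has \emph{cost at most $\epsilon$} if
\[
A_{yx}\ne0\quad\Longrightarrow\quad\deg y\le\deg x+\epsilon\one .
\]
Costs add under composition. The condition is one-sided: a map of small cost may lower a coordinate by any amount. The construction exploits this.

\begin{proposition}\label{prop:main}
For all integers $L,r\ge1$, there exist $(2r+1)$-graded sets $X$ and $Y$, mutually inverse maps $A:k^X\to k^Y$ and $B:k^Y\to k^X$ of cost at most $1$, and a non-empty set $X_0\subset X$ with the following property. The number of elements of $Y$ at distance less than $L$ from some element of $X_0$ is at most
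\[
L\,(r+1)\left(1-\frac1{2L+1}\right)^{r}|X_0|.
\]
\end{proposition}

We first factor the identity of a space $k^S$ through a much smaller space $k^T$, up to an error whose entries all involve a long drop in degree. We then absorb the error using basis vectors far from $S$. Finally, we extend the resulting retraction to an isomorphism while adding few basis vectors near $S$. Throughout, $q=2L+1$.

\subsection{Factoring the Identity up to Long Drops}

Let $U=\{0,\dots,q-1\}$ and $V=\{0,\dots,q-2\}$, graded by their inclusions in $\R$. Define $\alpha_1:k^U\to k^V$ and $\beta_1:k^V\to k^U$ by
\[
\alpha_1(e_u)=\begin{cases}e_u&\text{if }u\le q-2,\\ -(e_0+\dots+e_{q-2})&\text{if }u=q-1,\end{cases}
\qquad\qquad \beta_1(e_v)=e_v-e_{v+1}.
\]
Then $\alpha_1$ has cost at most $0$ and $\beta_1$ has cost at most $1$. For $u=q-1$ the sum telescopes, so for every $u\in U$,
\begin{equation}\label{eq:cycle}
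\beta_1\alpha_1(e_u)=e_u-e_{u+1\bmod q}.
\end{equation}

Partition $U^r$ according to the residue of $u_1+\dots+u_r$ modulo $r+1$. Let $S$ be a largest class, and let $T=V^r$. Thus
\begin{equation}\label{eq:sizes}
|S|\ge\frac{q^r}{r+1},\qquad |T|=(q-1)^r .
\end{equation}
Grade $S$ and $T$ by their inclusions in $\R^r$. Let $\alpha_r:k^S\to k^T$ be the restriction of $\alpha_1^{\otimes r}$. Let $\beta_r:k^T\to k^S$ be $\beta_1^{\otimes r}$ followed by the coordinate projection onto $k^S$. These maps have costs at most $0$ and $1$, respectively. Put
\[
R=\id-\beta_r\alpha_r .
\]

\begin{lemma}\label{lem:drop}
If $R_{u'u}\ne0$, then $u'\le u+\one$, and there is an index $i$ with $u_i=q-1$ and $u'_i=0$.
\end{lemma}
\begin{proof}
For $H\subset\{1,\dots,r\}$, let $u^H$ be obtained from $u$ by adding $1$ modulo $q$ to each coordinate in $H$. By \eqref{eq:cycle},
\[
(\beta_1\alpha_1)^{\otimes r}(e_u)=\sum_H(-1)^{|H|}e_{u^H}.
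\]
The term $H=\emptyset$ cancels the identity in $R$. So $u'=u^H\in S$ for some non-empty $H$, and $u'\le u+\one$. If no $i\in H$ had $u_i=q-1$, then the coordinate sums of $u'$ and $u$ would differ by $|H|\in\{1,\dots,r\}$. This is impossible, because both lie in $S$.
\end{proof}

\subsection{Absorbing the Error}

Write $R=R_1+\dots+R_r$, where $R_i$ retains the non-zero entries for which $i$ is the least index given by Lemma~\ref{lem:drop}. Let
\[
W=\{(u,i)\mid u\in S,\ u_i=q-1\},\qquad Z=T\sqcup W .
\]
We now grade $S$ and $Z$ in $\R^r\times\R^r$. An element $u$ of $S$ or $T$ has degree $(u,u)$, and
\[
\deg(u,i)=\bigl(u,\ u-(q-1)\mathbf e_i\bigr),
\]
where $\mathbf e_i$ is the $i^{\mathrm{th}}$ standard basis vector of $\R^r$. Define $\alpha:k^S\to k^Z$ and $\beta:k^Z\to k^S$ by
\[
\alpha(e_u)=\alpha_r(e_u)+\sum_{i:\,u_i=q-1}e_{(u,i)},\qquad
\beta|_{k^T}=\beta_r,\qquad \beta(e_{(u,i)})=R_i(e_u).
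\]

\begin{lemma}\label{lem:retract}
We have $\beta\alpha=\id$, the cost of $\alpha$ is at most $0$, and the cost of $\beta$ is at most $1$. Every element of $W$ is at distance at least $L$ from every element of $S$.
\end{lemma}
\begin{proof}
Since $R_i(e_u)=0$ unless $u_i=q-1$, we have $\beta\alpha=\beta_r\alpha_r+\sum_iR_i=\id$. The bound for $\alpha$ holds because $\deg(u,i)\le(u,u)$. If $(R_i)_{u'u}\ne0$, then $u'\le u+\one$ and $u'_i=0$, so $(u',u')\le\deg(u,i)+\one$. This gives the bound for $\beta$.

Finally, the $i^{\mathrm{th}}$ coordinates of the two halves of $\deg(u,i)$ are $2L$ and $0$. For an element of $S$ these two coordinates are equal, so one of them differs from that of $(u,i)$ by at least $L$.
\end{proof}

\subsection{From a Retraction to an Isomorphism}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The map $P=\alpha\beta$ is an idempotent on $k^Z$. Both $P$ and $Q=\id-P$ have cost at most $1$. Let
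\begin{align*}
X&=(S\times\{0\})\ \sqcup\ (Z\times\{1,\dots,L\}),\\
Y&=(Z\times\{0,\dots,L-1\})\ \sqcup\ (S\times\{L\}).
\end{align*}
Grade these sets in $\R^{2r+1}$ by appending the layer number to the degree. Write $v[j]$ for the copy of a vector $v$ in layer $j$. For $s\in k^S$, $z\in k^Z$ and $1\le j<L$, define
\begin{align*}
A(s[0])&=(\alpha s)[0], & B(z[0])&=(\beta z)[0]+(Qz)[1],\\
A(z[j])&=(Pz)[j]+(Qz)[j-1], & B(z[j])&=(Pz)[j]+(Qz)[j+1],\\
A(z[L])&=(\beta z)[L]+(Qz)[L-1], & B(s[L])&=(\alpha s)[L].
\end{align*}
Both maps have cost at most $1$.

To see that they are inverse, split $k^Z=\im P\oplus\im Q$, and identify $k^S$ with $\im P$ by way of $\alpha$. Each of $k^X$ and $k^Y$ then has a copy of $\im P$ in every layer $0,\dots,L$, and on these copies $A$ and $B$ are the identity. The copies of $\im Q$ occupy layers $1,\dots,L$ in $k^X$ and layers $0,\dots,L-1$ in $k^Y$. On them, $A$ shifts down by one layer and $B$ shifts up by one layer.

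Let $X_0=S\times\{0\}$. An element of $Y$ at distance less than $L$ from an element of $X_0$ is not in layer $L$. By Lemma~\ref{lem:retract}, it is not a copy of an element of $W$ either. So it lies in $T\times\{0,\dots,L-1\}$, a set of size $L|T|$. The bound now follows from \eqref{eq:sizes}.
\end{proof}

\begin{corollary}\label{cor:nomatch}
Suppose $r\ge2$ and $2L+1\le r/(2\ln r)$. Then for $X$ and $Y$ as above, every bijection $X\to Y$ pairs two elements at distance at least $L$.
\end{corollary}
\begin{proof}
The hypothesis gives $L<r/2$, so the factor in Proposition~\ref{prop:main} is at most
\[
L(r+1)e^{-r/(2L+1)}\le\frac{L(r+1)}{r^2}<1 .
\]
Thus $X_0$ has too few elements of $Y$ within distance less than $L$.
\end{proof}

For each $L$, the hypothesis holds once $r$ is large. This already disproves Bjerkevik's conjecture on constrained invertibility \cite[Conjecture 6.10]{Bj25}, which asserts the opposite of the following statement.

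\begin{corollary}\label{cor:CI}
For every $c$ there is an invertible matrix $A:k^X\to k^Y$ with the following property. Form the directed graph on $X\sqcup Y$ with an edge $x\to y$ when $A_{yx}\ne0$, and an edge $y\to x$ when $(A^{-1})_{xy}\ne0$. Then there is no bijection $\sigma:X\to Y$ such that each $x$ is joined to $\sigma(x)$ by directed paths of length at most $c$ in both directions.
\end{corollary}
\begin{proof}
Use Corollary~\ref{cor:nomatch} with $L>c$. An edge raises each coordinate of the degree by at most $1$. So two vertices joined in both directions by paths of length at most $c$ are at distance at most $c$.
\end{proof}

\section{Instability of Free and Convex Modules}\label{sec:modules}

\subsection{From Matrices to Modules}

Let $X,Y,A,B$ be as in Proposition~\ref{prop:main}, with $L$ and $r$ as in Corollary~\ref{cor:nomatch}. Let $n\ge2r+1$, and regard $X$ and $Y$ as $n$-graded by appending zeros. The set $\Pi$ of degrees that occur is a finite subset of $[0,2L]^n$.

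\begin{lemma}\label{lem:realize}
Suppose that for each $p\in\Pi$ we are given an upset $\Uc_p\subset\R^m$ and a finite non-empty set $E_p\subset\Uc_p$, such that for all $p,p'\in\Pi$ and $\epsilon\ge0$:
\begin{enumerate}[(1)]
\item if $p'\le p+\one$, then $\Uc_p+\one\subset\Uc_{p'}$;
\item if $E_p+\epsilon\one\subset\Uc_{p'}$, then $p'\le p+\epsilon\one$.
\end{enumerate}
Let $\D$ be either $\R^m$, or $\{z\mid z\le z^*\}$ for an upper bound $z^*$ of all the sets $E_p+2L\one$. Then the sets $\J_p=\Uc_p\cap\D$ are intervals, and
\[
M=\bigoplus_{x\in X}I^{\J_{\deg x}},\qquad N=\bigoplus_{y\in Y}I^{\J_{\deg y}}
\]
satisfy $d_I(M,N)\le1$ and $d_b(\B(M),\B(N))\ge L$.
\end{lemma}
\begin{proof}
The set $\J_p$ is non-empty and order-convex, and any two of its points have an upper bound in it. So it is an interval.

First let $\D=\R^m$. Then $M_z$ is the subspace of $k^X$ spanned by the $e_x$ with $z\in\Uc_{\deg x}$, and the internal maps are inclusions; similarly for $N$. By (1) and the cost bounds, $A(M_z)\subset N_{z+\one}$ and $B(N_z)\subset M_{z+\one}$. As $A$ and $B$ are inverse, they define a $1$-interleaving. For the other choice of $\D$, divide these modules by their submodules supported on the upset $\R^m\setminus\D$. The interleaving passes to the quotients.

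Now let $\epsilon<L$. For $z\in E_p$, both $z$ and $z+2\epsilon\one$ lie in $\J_p$. Hence $\J_p$ is not $2\epsilon$-trivial, and any $\epsilon$-matching is a bijection $X\to Y$. Suppose $\J_p$ and $\J_{p'}$ are $\epsilon$-interleaved. The non-zero internal map of $I^{\J_p}$ from $z$ to $z+2\epsilon\one$ factors through $I^{\J_{p'}}$ at $z+\epsilon\one$, so $z+\epsilon\one\in\Uc_{p'}$. By (2) and symmetry, $\|p-p'\|_\infty\le\epsilon$. Corollary~\ref{cor:nomatch} therefore rules out an $\epsilon$-matching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
For large $n$, take
\[
r=\left\lfloor\frac{n-1}2\right\rfloor,\qquad L=\left\lfloor\frac r{4\ln r}-\frac12\right\rfloor=\left(\frac18-o(1)\right)\frac n{\ln n}.
\]
Apply Lemma~\ref{lem:realize} with $m=n$, $\Uc_p=\{z\mid z\ge p\}$ and $E_p=\{p\}$. The first choice of $\D$ gives free modules, and the second gives bounded rectangles.
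\end{proof}

\subsection{Convex Intervals in the Plane}

A convex polygon with many sides can record many coordinates. This lets us move the $n$-parameter example into two parameters.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Given $L$, choose $r$ as in Corollary~\ref{cor:nomatch}, and put $n=2r+1$ and $h=2L$. Let $m=2$ to begin with. On $\R^2$ we use the coordinates
\[
s=\frac{z_1-z_2}2,\qquad t=\frac{z_1+z_2}2 .
\]
Then $z\le z'$ if and only if $|s'-s|\le t'-t$, and adding $\epsilon\one$ to $z$ adds $\epsilon$ to $t$. In particular, the epigraph of a $1$-Lipschitz function of $s$ is an upset.

Let $s_i=2nhi$ for $1\le i\le n$. For $p\in\Pi\subset[0,h]^n$, let $\psi_p:\R\to\R$ be the continuous function with
\[
\psi_p(s_i)=hi^2+p_i
\]
that is affine between consecutive $s_i$, has slope $-1$ to the left of $s_1$, and has slope $1$ to the right of $s_n$. For $1\le i<n$,
\[
2ih\le\psi_p(s_{i+1})-\psi_p(s_i)\le(2i+2)h\le s_{i+1}-s_i .
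\]
So the slopes of $\psi_p$ are non-decreasing and lie in $[-1,1]$. Its epigraph $\Uc_p=\{t\ge\psi_p(s)\}$ is therefore a convex upset. Let $E_p$ consist of the $n$ points with $(s,t)=(s_i,\psi_p(s_i))$.

The function $\psi_{p'}-\psi_p$ takes the value $p'_i-p_i$ at $s_i$, is affine between these points, and is constant on the two outer rays. Conditions (1) and (2) of Lemma~\ref{lem:realize} follow.

With $\D=\R^2$, the lemma gives the statement for convex upsets. The set $\Uc_p$ is a closed convex polygonal region on which $z_1$ and $z_2$ are bounded below, so the other choice of $\D$ gives compact convex polygons. For finitely generated upsets, replace $\Uc_p$ by the smaller upset generated by $E_p$. Condition (1) still holds, by comparing the generators at each $s_i$, and (2) is inherited.

For $m>2$, replace $\Uc_p$ by $\Uc_p\times[0,\infty)^{m-2}$ and $E_p$ by $E_p\times\{0\}$. Both conditions are preserved.
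\end{proof}

\subsection{The Logarithmic Factor}\label{sec:log}

The exponential rate in Proposition~\ref{prop:main} is optimal up to a constant.

\begin{proposition}\label{prop:lower}
Let $X$ and $Y$ be any $n$-graded sets with mutually inverse maps $A:k^X\to k^Y$ and $B:k^Y\to k^X$ of cost at most $1$. For every $X_0\subset X$ and $\rho>2$, at least $(1-2/\rho)^n|X_0|$ elements of $Y$ are at distance less than $\rho$ from some element of $X_0$.
\end{proposition}
\begin{proof}
Tile $\R^n$ by a grid of cubes $z+[0,\rho)^n$, and call $z+[1,\rho-1)^n$ the core of such a cube. By averaging over translates of the grid, we may assume that at least $(1-2/\rho)^n|X_0|$ elements of $X_0$ have their degree in a core.

For a cube $C$, let $X_C$ be the set of elements of $X_0$ with degree in its core, and let $Y_C$ be the set of elements of $Y$ with degree in $C$. If $x,x'\in X_C$ and $B_{x'y}A_{yx}\ne0$, then
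\[
\deg x'-\one\le\deg y\le\deg x+\one,
\]
so $y\in Y_C$. Thus the identity of $k^{X_C}$ factors through $k^{Y_C}$, and $|Y_C|\ge|X_C|$. Now sum over the cubes with $X_C\ne\emptyset$.
\end{proof}

Suppose that at most $|X_0|/n$ elements of $Y$ lie at distance less than $\rho\ge4$ from a non-empty set $X_0$. Since $1-2/\rho\ge e^{-4/\rho}$, Proposition~\ref{prop:lower} gives $\rho\le4n/\ln n$. Conversely, Proposition~\ref{prop:main} produces such a set with $n=2r+1$ and $\rho=L$ whenever $2L+1\le r/(3\ln n)$. So the largest distance at which Hall's condition can fail by a factor of $n$ has order exactly $n/\log n$.

\section{Discussion}\label{sec:discussion}

\paragraph{The Constant for Free Modules.}
We now know that
\[
\left(\tfrac18-o(1)\right)\frac n{\ln n}\le c_n\le n-1,
\]
and we have not determined the order of $c_n$ within this range. Our construction loses a factor $r+1$ in choosing $S$, and a factor $L$ in passing to an isomorphism. Overcoming these polynomial losses is what costs the logarithm. By Proposition~\ref{prop:lower}, an example with $d_b/d_I$ linear in $n$ could violate Hall's condition only by a bounded factor at that distance.

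\paragraph{The Number of Summands.}
Taking $r=O(L\log L)$, our modules have at most $(L+1)(r+1)(2L+1)^r$ summands. For planar convex intervals, the ratio $d_b/d_I$ can therefore be of order at least $\log\nu/(\log\log\nu)^2$ with $\nu$ summands. The true rate of growth in $\nu$ remains open.

\paragraph{Explicit Matchings.}
The matching of type $\oo$ in Theorem~\ref{thm:block} comes from Hall's theorem. Unlike the matchings of \cite{bauer,BL}, it is not given by an explicit rule in terms of $f$. It would be useful to have such a rule that attains the optimal constants.

\end{document}
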